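# Uniqueness of 1-handles at infinity by back and forth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the Calcut–Gompf uniqueness theorem for 1-handles at infinity, in full generality. One argument covers DIFF, PL and TOP in all dimensions $n\ge4$. It moves finitely many compact arcs at a time and passes to the limit by back and forth. The only deep input is the stable homeomorphism theorem, which is used only in TOP and which we show cannot be avoided.

## 1. Introduction

Let CAT be DIFF, PL or TOP. Throughout, $X$ is a second countable CAT manifold of dimension $n\ge4$. It may be disconnected, be nonorientable or have boundary. Fix compact sets $\emptyset=C_0\subset C_1\subset\cdots$ whose interiors cover $X$.

We recall the definitions of [CG]. A *multiray* is a proper, locally flat CAT embedding $S\times[0,\infty)\to X$ missing $\partial X$, where $S$ is countable and discrete. Take two multirays $\gamma^\pm$ with disjoint open tubular neighborhoods $S\times[0,\infty)\times\mathbb R^{n-1}$. By definition, these extend to properly embedded closed tubular neighborhoods. To *attach 1-handles at infinity*, glue $S\times[0,1]\times\mathbb R^{n-1}$ to $X$, identifying the parts over $[0,\frac12)$ and $(\frac12,1]$ with the two neighborhoods by orientation-preserving CAT product maps. When local orientations of $X$ along $\gamma^\pm$ are given, the neighborhoods must induce them.

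An end is *orientable* if it has an orientable neighborhood. It is *Mittag-Leffler* if, with base points along some proper ray tending to it, for each $k$ the images of $\pi_1(X\setminus C_l)$ in $\pi_1(X\setminus C_k)$ are the same for all large $l$.

**Theorem 1** (Calcut–Gompf [CG, Theorem 4.6]). *For $i=0,1$, let $Z_i$ be obtained from $X$ by attaching 1-handles at infinity along locally oriented multirays $\gamma_i^\pm$ indexed by $S$. Suppose that corresponding rays for $i=0,1$ determine the same end, and that the following hold for each sign.*

*(a) The restrictions of $\gamma_0^\pm$ and $\gamma_1^\pm$ to the rays whose ends are not Mittag-Leffler are properly homotopic.*

*(b) For each handle having no nonorientable Mittag-Leffler end, corresponding rays induce the same orientation of their end if it is orientable. If it is not, their local orientations correspond under the homotopy in (a).*

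*Then there is a CAT homeomorphism $Z_0\to Z_1$ that maps $X$ onto itself by a homeomorphism CAT ambiently isotopic to the identity.*

In particular, 1-handles attached to oriented Mittag-Leffler ends depend only on the ends and the orientations [CG, Theorem 1.1].

### Previous work

Gompf [Go] proved that end sums of exotic $\mathbb R^4$'s are well defined. Calcut, King and Siebenmann [CKS] treated end sums and multirays in all three categories, using results of Homma and Gluck in TOP. Calcut and Haggerty [CH] showed that some hypothesis on the ends is necessary.

The only proof of the full theorem that I know is that of [CG]. Its main step turns a proper homotopy into an ambient isotopy. In DIFF this step uses generic proper homotopies, infinitely many finger moves when $n=4$, isotopy extension, and uniqueness of tubular neighborhoods. The other categories are then reduced to DIFF by three substantial tools:

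- Dancis's topological general position theorems [Da];
- the relative smoothing theorem for noncompact 4-manifolds [FQ];
- smoothing obstruction theory when $n\ge5$.

### What is new

The new contribution is the proof of that main step (§§3–4), which uses none of the tools just listed. The idea is to make two tubes agree near a point, and then to stretch the region of agreement along them. Any knotting or twisting is pushed to infinity and never has to be undone. Alternating the roles of the two tubes makes the process converge.

General position is needed only for compact pieces in Euclidean coordinates. The one substantial result we quote is the disc theorem, which also underlies the ordinary connected sum. It is elementary in DIFF and PL. In TOP it rests on the stable homeomorphism theorem, and §7 shows that any proof of Theorem 1 also proves that theorem.

Several ideas are borrowed. The alternation is modeled on the complement theorems of shape theory [Ch, GS]. Statement $(*)$ in §3 is Klee's trick [Kl]. Lemma 5 is known ([Ge, §16.1], [CG]), and we prove it by the classical Mittag-Leffler argument for sets. The final deduction in §6 follows [CG].

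## 2. Preliminaries

For open $M\subset\operatorname{int}X$, let $G(M)$ be the group of final maps of CAT ambient isotopies with compact support in $M$.

**Slides.** A *box* is an open set with CAT coordinates identifying it with a product of $n$ open intervals. A *slide* is a compactly supported homeomorphism of a box $B$ that changes only one coordinate.

Every slide is a uniform limit of slides in $G(B)$ supported in a fixed compact set. Indeed, if the slide adds a function $f$ to one coordinate, consider the isotopy that adds $uf$, for $0\le u\le1$. In DIFF, mollify $f$. In PL, interpolate $(u,x)\mapsto uf(x)$ linearly on the standard triangulation of a fine cubical grid. Both operations preserve strict monotonicity in the moving coordinate.

**Disc theorem.** *Let $f_0,f_1$ be germs at $0$ of CAT open embeddings $\mathbb R^n\to M$. Let $w$ be a path in $M$ from $f_0(0)$ to $f_1(0)$ carrying one orientation to the other. Then $gf_0=f_1$ near $0$ for some $g\in G(M)$, whose isotopy moves $f_0(0)$ along a path homotopic in $M$ to $w$.*

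Pushing the point along $w$, one box at a time, reduces this to the usual statement for $M=\mathbb R^n$. For DIFF and PL see [Hi, Ch. 8] and [RS, Ch. 3].

In TOP, each germ extends to a homeomorphism of $\mathbb R^n$ by the Schoenflies theorem [Br]. The stable homeomorphism theorem [Ki, Qu] says that every orientation-preserving homeomorphism of $\mathbb R^n$ is *stable*: it is a product of homeomorphisms $k$, each the identity on some nonempty open set $V$. Given a point $p$, choose $a\in G(\mathbb R^n)$ with $a(p)\in V$. Then $k$ agrees near $p$ with $(ka^{-1}k^{-1})a\in G(\mathbb R^n)$, and the statement follows.

**Tubes.** Let $T$ be countable and discrete, and put
$$E=T\times\mathbb R\times\mathbb R^{n-1},\qquad R=T\times[0,\infty)\times\{0\}.$$
We use coordinates $(t,x)$ on each component of $E$. A *tube* is a CAT open embedding $\nu:E\to\operatorname{int}X$ whose *core* $\gamma=\nu|R$ is proper as a map to $X$. A tube orients $X$ along its core. A homotopy of locally oriented rays is *oriented* if it carries the first local orientation to the second.

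## 3. Moving compact arcs

In this section, $\simeq$ denotes a homotopy that is stationary outside a compact subset of the domain.

**Lemma 2.** *Let $\gamma$ be the core of a tube, let $U\subset M\subset\operatorname{int}X$ be open, and put $Y=\gamma^{-1}(M)$. Suppose that $c:Y\to U$ satisfies $\gamma|Y\simeq c$ in $M$. Then $h\gamma|Y\simeq c$ in $U$ for some $h\in G(M)$.*

*Proof.* A *curve* is a continuous map $Y\to M$ equal to $\gamma$ outside a compact set. Curves are proper maps to $M$. Write $\beta_k\to\beta$ for uniform convergence of curves that all agree outside one compact set.

Call a curve $\beta$ *good* if $h\beta\simeq c$ in $U$ for some $h\in G(M)$. Thus $c$ is good, and we must show that $\gamma|Y$ is good.

Nearby maps into the manifold $U$ are homotopic rel the set where they agree. So if $\beta_k\to\beta$ and $\beta$ is good, then $\beta_k$ is good for large $k$. Goodness is preserved by $G(M)$. It is therefore preserved by every slide $\sigma$ in $M$: approximate $\sigma^{-1}$ by $\sigma_k\in G(M)$ and note that $\sigma_k\sigma\beta\to\beta$.

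A *move* changes one coordinate of a curve inside a box $B\subset M$. It replaces $\beta$ by $\beta+dv$, where $v$ is a coordinate vector and the real function $d$ has compact support in $\beta^{-1}(B)$. Let $Q\subset B$ be a compact product of intervals whose interior contains the images of $\operatorname{supp}d$ before and after the move. Let $p$ denote the other $n-1$ coordinates of $\beta$.

> $(*)$ If $\beta$ is good and $p$ is injective on $\beta^{-1}(Q)$, then $\beta+dv$ is good.

To see this, use Tietze's theorem to write $d=\varphi\circ p$ on the compact set $\beta^{-1}(Q)$, where $\varphi$ is continuous on the base of $Q$ and zero on its boundary. Cut off the vector field $\varphi v$ smoothly near the top and bottom of $Q$. Its time-one map is a slide taking $\beta$ to $\beta+dv$.

Since $n-1\ge3$, an arbitrarily small change of $p$ makes it injective on a compact neighborhood of $\beta^{-1}(Q)$. It follows that *moves take limits of good curves to limits of good curves*. Indeed, given good curves $\beta_k\to\beta$, perturb them slightly on one such neighborhood so that $(*)$ applies for large $k$. Then the curves $\beta_k+dv$ are good and converge to $\beta+dv$.

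Next, a homotopy $\Theta:c\simeq\gamma|Y$ gives a finite chain of moves. Choose compactly supported functions $\rho_1,\dots,\rho_r\ge0$ on $Y$ whose sum is at most $1$, and equals $1$ wherever $\Theta$ is not stationary. Take their supports so small, and $m$ so large, that each set $\Theta(\operatorname{supp}\rho_j\times[\frac lm,\frac{l+1}m])$ lies in a box in $M$. Starting from $\theta=0$, add $\rho_1/m,\dots,\rho_r/m$ in turn, and do this $m$ times. Each addition changes the curve $y\mapsto\Theta(y,\theta(y))$ within one box, hence by $n$ moves.

So $\gamma|Y$ is a limit of good curves $\beta_k$. They equal $\gamma$ outside finitely many disjoint compact intervals. Using the tube coordinates $(t,x)$, surround the images of these intervals by disjoint boxes in $M$. For large $k$, the curve $\beta_k$ maps each interval into its box, where we write it as $t\mapsto(q(t),x(t))$.

After a small change of $x$, statement $(*)$ lets us replace $q(t)$ by $t$. The first coordinate is now injective, so $(*)$ lets us replace the other coordinates by $0$, one at a time. Doing this in each box shows that $\gamma|Y$ is good. ∎

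## 4. Back and forth

**Theorem 3.** *Suppose the cores of tubes $\nu_0,\nu_1$ are joined by an oriented proper homotopy. Then there is a CAT ambient isotopy of $X$ whose final map $F$ satisfies $F\nu_0=\nu_1$ near $R$.*

Let $K\subset X$ be compact. Say that $\nu_0$ and $\nu_1$ *match over $K$* if there are

- a set $J\subset R$ consisting of compact initial segments $[0,a]$, $a\ge0$, of finitely many rays, and
- an oriented proper homotopy $H:R\times I\to X$ from $\gamma_0$ to $\gamma_1$, missing $\partial X$,

such that
$$\nu_0=\nu_1\text{ near }J,\qquad H\text{ is stationary near }J,\qquad H^{-1}(K)\subset J\times I.$$
This relation is symmetric. It is preserved when a CAT homeomorphism of $X$ is applied to both tubes and to $K$.

Given such data, put
$$Y=R\setminus J,\qquad M=\operatorname{int}X\setminus(K\cup\gamma_1(J)).$$
We may always assume that $H(Y\times I)\subset M$. Indeed, the points of $Y\times I$ mapped to $\gamma_1(J)$ form a compact subset of $Y\times(0,1)$. In the coordinates $\nu_1$, the set $\gamma_1(J)$ is a finite union of straight segments. Since $2+1<n$, a small perturbation of $H$ avoids them.

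**Lemma 4.** *If $\nu_0,\nu_1$ match over $K$, and $L\supset K$ is compact, then $g\nu_0,\nu_1$ match over $L$ for some $g\in G(\operatorname{int}X\setminus K)$.*

*Proof.* We modify $\nu_0$ finitely many times by elements of this group, keeping the same notation. Steps 1 and 2 enlarge $J$ while preserving the match over $K$.

*Step 1: adding a ray to $J$.* Let $y$ be the initial point of a ray that misses $J$. Apply the disc theorem in $M$ to the germs of $\nu_0,\nu_1$ at $y$ and the path $H(y,\cdot)$, obtaining an isotopy $g_u$. Replace $\nu_0$ by $g_1\nu_0$, and precede $H$ by the homotopy $g_{1-u}\gamma_0$.

The tubes now agree near $y$, and the track of $y$ is a null-homotopic loop in $M$. We can therefore deform $H$ near $\{y\}\times I$, within $M$ and rel its two ends, to make it stationary near $y$. Add $y$ to $J$.

*Step 2: lengthening a segment $[0,a]$ of $J$ beyond any given $b>a$.* The three conditions still hold if we lengthen this segment slightly, to $[0,a']$. Call the enlarged set $J'$. Choose a slide $\lambda\in G(E)$ in the $t$-direction that takes $a'$ beyond $b$. We can support its isotopy in a thin box around a compact subinterval of $(a,\infty)$, so thin that its images under both $\nu_i$ miss $K$.

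Then $\lambda(R)=R$. The maps $\lambda_i=\nu_i\lambda\nu_i^{-1}$, extended by the identity, lie in $G(\operatorname{int}X\setminus K)$, and
$$(\lambda_1\lambda_0^{-1})\nu_0=\lambda_1\nu_0\lambda^{-1},\qquad \nu_1=\lambda_1\nu_1\lambda^{-1}.$$
These two tubes match over $K$, using the set $\lambda(J')$ and the homotopy $\lambda_1H(\lambda^{-1}y,u)$.

*Step 3: clearing the tails off $L$.* The set $\gamma_1^{-1}(L)$ is compact, so finitely many uses of Steps 1 and 2 give $\gamma_1^{-1}(L)\subset J$. Choose a compactly supported function $\theta:R\to[0,1]$ equal to $1$ on the projection of $H^{-1}(L)$ to $R$. Put
$$U=M\setminus L,\qquad c(y)=H(y,\theta(y))\quad(y\in Y).$$
The part of $H$ above the graph of $\theta$ is a homotopy from $c$ to $\gamma_1|Y$ in $U$. The part below the graph gives $\gamma_0|Y\simeq c$ in $M$. By Lemma 2, there is $h\in G(M)$ with $h\gamma_0|Y\simeq c$ in $U$.

Concatenate the two homotopies in $U$, and extend by the stationary homotopy on $J$. The result joins $h\gamma_0$ to $\gamma_1$, is stationary near $J$, and meets $L$ only over $J$. Outside a compact subset of $R$ it is $H$ with time reparametrized, so it is proper and oriented. Finally, $h\nu_0=\nu_1$ near $J$. Thus $h\nu_0$ and $\nu_1$ match over $L$. ∎

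*Proof of Theorem 3.* After a small push of the homotopy off $\partial X$ along a collar, the tubes match over $K_0=\emptyset$. Put $F_0=\mathrm{id}$. We construct compact sets $K_{k+1}\supset K_k$ and maps
$$F_{k+1}=g_kF_k,\qquad g_k\in G(\operatorname{int}X\setminus K_k),$$
such that $F_k\nu_0$ and $\nu_1$ match over $K_k$ for every $k$.

- For even $k$, apply Lemma 4 with $L=K_k\cup C_k$, and put $K_{k+1}=L$. Then $C_k\subset K_{k+1}$.
- For odd $k$, apply it with the tubes interchanged and $L=K_k\cup F_k(C_k)$. This gives $g$ such that $F_k\nu_0$ and $g\nu_1$ match over $L$. Put $g_k=g^{-1}$ and $K_{k+1}=g^{-1}(L)$. Then $F_{k+1}(C_k)\subset K_{k+1}$.

Run the isotopies of the $g_k$ in succession, each stationary near its start and finish, to get an isotopy $F_u$ for $0\le u<\infty$. For $u\ge k+1$, the restriction $F_u^{-1}|C_k$ is independent of $u$ when $k$ is even, and $F_u|C_k$ is independent of $u$ when $k$ is odd.

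So both $F_u$ and $F_u^{-1}$ are eventually stationary on every compact set. Their limits $F$ and $F^{-1}$ are mutually inverse CAT homeomorphisms. Reparametrizing time by $[0,1)$ and adding $F$ at time $1$ gives a CAT ambient isotopy.

Given $y\in R$, choose $k$ with $\gamma_1(y)\in\operatorname{int}K_k$. Then $y$ lies in the set $J$ of the $k$th match, so $F_k\nu_0=\nu_1$ near $y$. All later isotopies fix $K_k$, so $F\nu_0=\nu_1$ near $y$. ∎

## 5. Mittag-Leffler ends

**Lemma 5.** *Suppose two locally oriented proper rays tend to the same Mittag-Leffler end, and induce the same orientation of it if it is orientable. If both miss a compact set $C$, then they are joined by an oriented proper homotopy missing $C$.*

*Proof.* Let $\alpha$ be a ray witnessing the Mittag-Leffler condition. Truncate it to miss $C$, and orient it locally, in agreement with the given rays if the end is orientable. It suffices to join $\alpha$ to each given ray $\beta$. Put $U_k=X\setminus(C\cup C_k)$, and reparametrize so that $\alpha$ and $\beta$ map $[k,\infty)$ into $U_k$.

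Let $A_k$ be the set of homotopy classes of paths in $U_k$ from $\alpha(k)$ to $\beta(k)$. Let $P_k\subset A_k$ consist of the classes carrying one local orientation to the other. The two points lie in the same component of $U_k$. If that component is orientable, every path qualifies; if not, any path can be corrected by a loop. So $P_k\ne\emptyset$.

Prolonging paths along the two rays gives maps $A_l\to A_k$ for $l\ge k$, under which the preimage of $P_k$ is $P_l$. The image of $A_l$ is a single orbit of the image of $\pi_1(U_l)$ in $\pi_1(U_k)$. These orbits are nested, so they stabilize when the groups do.

Hence the images of the $P_l$ stabilize to a nonempty set $P_k'\subset P_k$, and each map $P_{k+1}'\to P_k'$ is onto. Choose compatible classes $[r_k]\in P_k'$ inductively. Compatibility says that the square formed by $r_k$, $r_{k+1}$ and the two rays bounds a singular disc in $U_k$. These discs form the required homotopy. ∎

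## 6. Proof of Theorem 1

Put $T=S\times\{-,+\}$. Identify each of $(0,\frac12)$ and $(\frac12,1)$ with $\mathbb R$ by a CAT homeomorphism such that $t\to+\infty$ at $\frac12$. The gluing maps of $Z_i$ then form a tube $\nu_i$. Its core consists of reparametrized tails of the given rays, with local orientations changed by signs independent of $i$. So (a) and (b) hold for the cores.

*Orientations.* Reparametrizing a handle of $Z_1$ by a reflection of $\mathbb R^{n-1}$ reverses the orientations along both of its rays and does not change the pair $(Z_1,X)$. If exactly one end of a handle is nonorientable and Mittag-Leffler, use this freedom to arrange the orientation condition of (b) at its other end.

That condition now holds for all rays except those at nonorientable Mittag-Leffler ends, where Lemma 5 needs no condition. In particular the homotopies in (a) are oriented. (At an orientable end, a proper homotopy of a ray stays far out in an orientable neighborhood.)

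*The homotopy.* For each pair of corresponding rays with a Mittag-Leffler end, apply Lemma 5 with $C=C_k$, where $k$ is the largest index such that both rays miss $C_k$. Only finitely many rays meet any $C_k$, so only finitely many of these homotopies do. Together with those in (a), they form an oriented proper homotopy between the cores. Theorem 3 gives $F$, ambiently isotopic to the identity, with $F\nu_0=\nu_1$ on a neighborhood $N$ of $R$.

*Extension over the handles.* Consider the cones $\Delta=\{|x|\le t\}$ and $\Delta'=\{|x|\le t-1\}$ in $E$. Squeezing the fibers $\mathbb R^{n-1}$ toward $0$ gives a CAT ambient isotopy of $E$, supported in $\Delta$, whose final map $\kappa$ takes $\Delta'$ into $N$.

The set $\nu_i(\Delta)$ is closed in $X$, because closed tubular neighborhoods are proper. So $\kappa_i=\nu_i\kappa\nu_i^{-1}$ and its isotopy extend by the identity to $X$. The map $\Phi=\kappa_1^{-1}F\kappa_0$ is CAT ambiently isotopic to the identity, and on $\Delta'$ we have
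$$\Phi\nu_0=\kappa_1^{-1}F\nu_0\kappa=\kappa_1^{-1}\nu_1\kappa=\nu_1.$$

Now $Z_i\setminus X$ consists of the cocores $S\times\{\frac12\}\times\mathbb R^{n-1}$. Their union with $\Delta'$ is a neighborhood of them in the handles. So $\Phi$ is the identity in handle coordinates near the cocores, and it extends across them to a CAT homeomorphism $Z_0\to Z_1$. ∎

## 7. The stable homeomorphism theorem is unavoidable

This section is not needed for the proof. It shows that Theorem 1 in TOP, even for one handle on $X=\mathbb R^n$, implies the stable homeomorphism theorem in dimension $n$. Compare the role of the annulus theorem in [CKS].

Let $f$ embed a connected open subset of $\mathbb R^n$ in $\mathbb R^n$. Extend a germ of $f$ to a homeomorphism of $\mathbb R^n$, and let $[f]$ be its class modulo the normal subgroup of stable homeomorphisms. Two homeomorphisms that agree on a nonempty open set have the same class. So $[f]$ is independent of the extension and, by connectedness, of the germ. It is multiplicative, and it is trivial for smooth orientation-preserving $f$.

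Attach a handle to $\mathbb R^n$ by smooth orientation-preserving gluing maps $j_0^\pm$. Given any orientation-preserving homeomorphism $k$ of $\mathbb R^n$, put $j_1^+=kj_0^+$. Choose a smooth orientation-preserving gluing map $j_1^-$ along a smooth proper ray inside $k(\operatorname{im}j_0^-)$.

Theorem 1 gives a homeomorphism $Z_0\to Z_1$ restricting to a homeomorphism $\Phi$ of $\mathbb R^n$. On a connected neighborhood of the cocore it is given in handle coordinates by an embedding $e$. On the two sides of the cocore we have $\Phi j_0^\pm=j_1^\pm e$, possibly with the signs on the right interchanged. In either case
$$[k]=[j_1^+]=[\Phi][e]^{-1}=[j_1^-]=1,$$
so $k$ is stable.
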